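\documentclass[amssymb,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Stress-energy Tensor Correlators of All Orders in N-dim Hot Flat Spaces:
Large Fluctuations and a Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connected $n$-point correlators of the energy density of a minimally
coupled scalar field of mass $m\geq0$ at temperature $T=1/\beta$ in a flat spacetime
of dimension $N\geq3$, averaged in time with an analytic, positive-definite sampling
function $f$. The case $n=2$ is the noise kernel. We find their exact growth rate as
$n\to\infty$ at every $T>0$, and prove that the averaged energy density exceeds a
large value $x$ with probability $\exp[-(a+o(1))x^{1/(N-1)}]$. The rate $a$ is an
explicit constant times the integral of $f(i\theta)^{-1/(N-1)}$ over the thermal
circle. If $f$ is analytic in a maximal strip of half-width $\tau$, the low and the
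high temperature regimes are sharply separated at $T_c=1/(2\tau)$. Below $T_c$ the
rate does not depend on $T$. Above $T_c$ it decreases strictly, and large thermal
fluctuations overwhelm those of the vacuum. For Lorentzian sampling below $T_c$ we
also obtain the limiting ratio of the thermal to the vacuum correlators. It differs
from one by a term of order $T^N$ if $m=0$ and $T^{(N-1)/2}e^{-m/T}$ if $m>0$, and it
diverges at $T_c$. For $m=0$ the rate is given for every component of the stress
tensor.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the large-order behavior of the hierarchy of stress tensor
correlators of a free scalar field in $N$-dimensional hot flat space, and from it the
probability of a large fluctuation of the time-averaged energy density. Our point of
departure is the work of Cho and Hu \cite{ChoHu}, who computed the two-point
correlator of a massless, minimally coupled field and expanded it at low and at high
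temperature. Three problems lead beyond two points.

A) {\it Stochastic gravity beyond the noise kernel}: The source of the
Einstein-Langevin equation \cite{HuVer} is specified by the two-point correlator. In
hot flat space this is known from \cite{ChoHu} and, for conformal fields, from
\cite{PH03,EBRAH}. The stress tensor is far from Gaussian, however, and rare large
fluctuations are governed by correlators of very high order. Cho and Hu also asked how
a mass would affect their two temperature regimes. They expected it to matter at low
temperature only.

B) {\it Probability distributions of the stress tensor}: In two-dimensional conformal
field theory, exact vacuum distributions were found by Fewster, Ford and Roman
\cite{FFR10}, and Fewster and Hollands \cite{FH19} gave methods that extend to thermal
states. In four dimensions the work known to us concerns the vacuum. The closest to
ours is \cite{FFR12}, where the moments of the Lorentzian-averaged energy density were
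shown to grow like $(3n)!$ up to exponential factors, and a tail $\exp(-ax^{1/3})$ was
fitted to the first 65 of them. Other sampling functions and spacetime averages were
treated in \cite{FF15,FF20}, and numerically in \cite{SFF18}.

C) {\it Thermal versus vacuum fluctuations}: A stretched exponential falls more slowly
than a Boltzmann factor. On this ground it has been argued that vacuum fluctuations
dominate thermal ones at large energies \cite{FFR14,FF15}. To decide this for the
averaged energy density one needs the distribution of that same observable in a thermal
state, which to our knowledge has not been obtained for any $N>2$.

Our main result is that the energy density $\rho_f$, averaged with a sampling function
$f$ of the class defined in Sec.~II, obeys
\begin{equation}
\lim_{x\to\infty}\frac{\ln{\rm Prob}(\rho_f>x)}{x^{1/(N-1)}}=-a(\beta),\qquad
a(\beta)=\int_{|\theta|<\min(\beta/2,\,\tau)}
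\frac{d\theta}{[\gamma f(i\theta)]^{1/(N-1)}}
\label{main}
\end{equation}
for all $N\geq3$, $m\geq0$ and $T>0$. Here $\tau$ is the half-width of the strip in
which $f$ is analytic, and
\begin{equation}
\gamma=\frac{2\pi}{(4\pi)^{(N-1)/2}\,\Gamma[(N-1)/2]}.
\end{equation}
The upper limit of integration produces a critical temperature $T_c=1/(2\tau)$.

The classification of Wick graphs by their monotone runs, and the idea that one long
run dominates, come from the vacuum studies \cite{FFR12,FS14,FF15}. At finite
temperature every line carries both signs of the frequency, and the factorization into
runs used in \cite{FFR12} fails. We replace it by matching upper and lower bounds.

The paper is arranged as follows. Sec.~II sets up the passage from correlators to
probabilities. In Sec.~III we write down the correlators of all orders and derive
Eq.~(\ref{main}). Sec.~IV treats the high and the low temperature regimes, and Sec.~V
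contains some closing remarks. The estimates are proved in Appendices A, B and C.
Throughout, $p=N-1\geq2$, and $c$ denotes positive constants that do not depend on $n$
and may change from line to line.

\section{The Moment Method}

The sampling function $f(t)$ is real, even, continuous and integrable, with unit
integral. We assume that it is positive-definite,
\begin{equation}
g(k)=\frac{1}{2\pi}\int dt\,f(t)e^{-ikt}\geq0 ,
\end{equation}
and that
\begin{equation}
M(\theta)=\int dk\,g(k)e^{\theta k}
\end{equation}
is finite for some $\theta>0$. Let $\tau\in(0,\infty]$ be the supremum of such
$\theta$. Then $f$ is analytic for $|{\rm Im}\,t|<\tau$, and $M(\theta)=f(i\theta)$
for $|\theta|<\tau$. The Gaussian, the Lorentzian and its powers, and ${\rm sech}$ all
belong to this class. With $M^{-1/p}=0$ where $M=\infty$, we write
\begin{equation}
I=\int_{-\beta/2}^{\beta/2}d\theta\,M(\theta)^{-1/p},\qquad a=\gamma^{-1/p}I .
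\end{equation}

The observable is
\begin{equation}
\rho_f=\int dt\,f(t)\rho(t,\vec0),\qquad
\rho=\tfrac12:\!\dot\phi^2+|\nabla\phi|^2+m^2\phi^2\!:\,,
\end{equation}
normal ordered with respect to the Minkowski vacuum. Its thermal moments are
$\mu_n=\langle\rho_f^n\rangle$. Its cumulants $\kappa_n$ are the connected correlators
smeared with $n$ copies of $f$. Moments that grow like $(n!)^p$ need not determine a
distribution. We therefore prove our statements for {\it every} probability measure
with moments $\mu_n$. This covers the spectral measure of any self-adjoint extension of
$\rho_f$.

For a composition $\ell=(\ell_1,\dots,\ell_r)$ of $n$ into positive integers, put
$\Pi_\ell=\ell_1!\cdots\ell_r!/n!\leq1$. There are at most $n^j/j!$ compositions with
$r=j+1$ parts, and each has $\Pi_\ell\leq(n-j)!/n!\leq(e/n)^j$. Hence
\begin{equation}
\sum_\ell c^{\,r}\,\Pi_\ell^{1/2}\leq c\,\exp\!\big(c\sqrt{en}\big)=e^{o(n)} .
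\label{comp}
\end{equation}
Since $\mu_n=\sum_\ell(r!\,\Pi_\ell)^{-1}\kappa_{\ell_1}\cdots\kappa_{\ell_r}$ and
$p\geq2$, it follows that
\begin{equation}
|\kappa_n|\leq c\,\lambda^n(n!)^p\ \ \mbox{for all }n
\quad\Longrightarrow\quad|\mu_n|\leq\lambda^n(n!)^p\,e^{o(n)} .
\label{cumtomom}
\end{equation}

The step from moments to tails is a Tauberian statement of a known type
\cite{Kasahara}. We include its short proof. Write $\|Y\|_q=({\rm E}|Y|^q)^{1/q}$.

\medskip\noindent{\bf Lemma.} {\it Let $Y\geq0$ be a random variable with
$\|Y\|_n/n^p\to(p/ea)^p$ as $n\to\infty$ through the even or the odd integers. Then
$x^{-1/p}\ln{\rm Prob}(Y>x)\to-a$. The upper bound on the tail needs only the upper
bound on $\|Y\|_n$.}

\medskip\noindent{\it Proof.} Let $U=Y^{1/p}$. The norms increase with $q$, so
$\|U\|_q\sim q/(ea)$ for real $q\to\infty$. Markov's inequality with $q=ay$ gives
${\rm Prob}(U>y)\leq e^{-ay+o(y)}$. Now consider
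\begin{equation}
{\rm E}\,U^q=q\int_0^\infty dy\,y^{q-1}\,{\rm Prob}(U>y)=(q/ea)^qe^{o(q)} .
\end{equation}
The function $y^qe^{-ay}$ has its maximum $(q/ea)^q$ at $y=q/a$. By the upper bound,
the region $|ay/q-1|>\epsilon$ therefore contributes an exponentially small fraction of
the integral. The remaining region contributes at most
$[(1+\epsilon)q/a]^q\,{\rm Prob}(U>(1-\epsilon)q/a)$. This probability is thus at least
$[e(1+\epsilon)]^{-q}e^{o(q)}$. Letting $\epsilon\to0$ completes the proof. $\Box$

\section{Stress energy correlators of all orders in hot flat spaces}

On the line $\vec x=\vec0$ the thermal Wightman function is
\begin{equation}
\langle\phi(t)\phi(t')\rangle=\frac{\gamma}{2\pi}\int_{-\infty}^{\infty}dk\,
s(k)w(k)e^{-ik(t-t')},\qquad w(k)=\frac{1}{|1-e^{-\beta k}|},
\end{equation}
where $s(k)=(k^2-m^2)^{(p-2)/2}$ for $|k|>m$ and $s(k)=0$ otherwise. By isotropy,
$\langle\phi\,\partial_i\phi\rangle=0$, and $\langle\partial_i\phi\,\partial_j\phi\rangle$
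is given by the same integral with an extra factor $\delta_{ij}(k^2-m^2)/p$. For $m=0$
only derivatives of $\phi$ occur, so there is no infrared problem even when $N=3$. We
put
\begin{equation}
h(k)=k^2s(k)w(k),\qquad v(k,k')=1+\frac{m^2}{kk'} .
\end{equation}

By Wick's theorem a connected $n$-point correlator with $n\geq2$ is a sum over single
loops. We label them by the $(n-1)!$ oriented cycles $C=(j_1,\dots,j_n)$ of
$\{1,\dots,n\}$ with $j_1=1$, indices being taken modulo $n$. Each oriented cycle
counts $2^{n-1}$ times, and each vertex carries a factor $\frac12$. The $i$-th edge runs
from $j_i$ to $j_{i+1}$ and has frequency $k_i$. Operator ordering gives it the weight
$w(\varepsilon_ik_i)$, where $\varepsilon_i={\rm sign}(j_{i+1}-j_i)$. The vertex
$\dot\phi^2+m^2\phi^2$ gives $k_{i-1}k_i+m^2$, and the $p$ gradient terms form separate
loops. Thus
\begin{align}
\langle\rho(t_1)\cdots\rho(t_n)\rangle_{\rm conn}
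=\frac12\Big(\frac{\gamma}{2\pi}\Big)^n\sum_C\int&\prod_{i=1}^ndk_i\,
h(\varepsilon_ik_i)\,e^{-ik_i(t_{j_i}-t_{j_{i+1}})}\nonumber\\
\times&\bigg[\prod_iv(k_{i-1},k_i)+p^{1-n}\prod_i\Big(1-\frac{m^2}{k_i^2}\Big)\bigg].
\label{npoint}
\end{align}
As a check, take $n=2$, $m=0$ and $t_1-t_2=-i\theta$ with $0<\theta<\beta$. Then
\begin{equation}
\langle\rho\,\rho\rangle_{\rm conn}=\frac{N(N-1)\Gamma^2(N/2)}{8\pi^N}
\bigg[\sum_{j=-\infty}^{\infty}\frac{1}{|\theta+j\beta|^{N}}\bigg]^2 .
\label{twopoint}
\end{equation}
The first two terms of its low temperature expansion reproduce Eq.~(C1) of
\cite{ChoHu} at $\vec x=\vec x'$.

Smearing Eq.~(\ref{npoint}) gives
\begin{align}
\kappa_n&=\frac{\gamma^n}{2}\sum_C\big[Z(C)+p^{1-n}Z'(C)\big],\label{kappa}\\
Z(C)&=\int\prod_{i=1}^ndk_i\,h(\varepsilon_ik_i)\,v(k_{i-1},k_i)\,g(k_i-k_{i-1}),
\end{align}
where $Z'(C)$ has $1-m^2/k_i^2$ in place of $v(k_{i-1},k_i)$. Because $|k_i|>m$, we
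have $0\leq v\leq2$. Every integrand is therefore nonnegative, and it is a
nondecreasing function of $T$. Appendix A shows that all the integrals converge.

\medskip\noindent{\bf Theorem 1.} {\it Let $N\geq3$, $m\geq0$, $T>0$, and let $f$ be as
in Sec.~II. Then both $\kappa_n$ and $\mu_n$ have the form
\begin{equation}
(n!)^p\,(p/a)^{pn}\,e^{o(n)}\qquad(n\to\infty),
\label{growth}
\end{equation}
and every probability measure with moments $\mu_n$ satisfies Eq.~(\ref{main}).}

\medskip\noindent{\it Proof.} Appendix A proves
$\sum_C[Z(C)+Z'(C)]\leq(n!)^p(p/I)^{pn}e^{o(n)}$. Appendix B proves the opposite
inequality for the single term $Z(C_*)$ with $C_*=(1,2,\dots,n)$. This gives
Eq.~(\ref{growth}) for $\kappa_n$. All cumulants, including the mean energy density
$\kappa_1$, are nonnegative, so $\mu_n\geq\kappa_n$. The upper bound on $\mu_n$ follows
from Eq.~(\ref{cumtomom}). Now let $X$ have the moments $\mu_n$, and put
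$Y=\max(X,0)$. For odd $n$,
\begin{equation}
\mu_n\leq{\rm E}\,Y^n\leq\mu_{n+1}^{\,n/(n+1)} .
\end{equation}
By Stirling's formula the Lemma applies to $Y$. $\Box$

\medskip
For $m=0$ the other components follow at once. The $N$ fields $\chi_0=\dot\phi$ and
$\chi_i=\sqrt p\,\partial_i\phi$ are uncorrelated on the line, and they have the same
two-point function. Any constant linear combination of the $T_{\mu\nu}$ has the form
$\frac12\sum Q_{ab}:\!\chi_a\chi_b\!:$ with $Q$ real and symmetric. Its average $A$ has
the cumulants ${\rm tr}(Q^n)\,\kappa_n(X)$, where $X$ is the average of
$\frac12\!:\!\dot\phi^2\!:$. Theorem 1 holds for $X$, since one merely drops $Z'$.

Let $\|Q\|>0$ be the largest modulus of the eigenvalues $q_a$ of $Q$.
Eq.~(\ref{cumtomom}) bounds the even moments of $A$ from above by $\|Q\|^n$ times
(\ref{growth}). On the other hand, $A$ has the same moments as $\sum_aq_aX_a$, where
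the $X_a$ are independent variables with the moments of $X$. Conditioning on the one
with the largest $|q_a|$ and using Jensen's inequality gives
$\|A\|_n\geq\|Q\|\,\|X\|_n-c$ for even $n$. The Lemma then yields
\begin{equation}
\lim_{x\to\infty}x^{-1/p}\ln{\rm Prob}(|A|>x)=-\|Q\|^{-1/p}\,a(\beta).
\label{components}
\end{equation}
The rate is $a$ for the density $T_{00}$ and the pressures $T_{ii}$. It is
$p^{1/(2p)}a$ for the currents $T_{0i}$, and $p^{1/p}a$ for the shear stresses $T_{ij}$
with $i\neq j$.

\section{Low and high temperature behavior of the correlators}

The thermal circle $|\theta|<\beta/2$ fits inside the strip of analyticity of $f$
precisely when $T\geq T_c$, where
\begin{equation}
T_c=\frac{1}{2\tau}.
\end{equation}
The rate $a$ is constant for $T\leq T_c$ and strictly decreasing for $T>T_c$, so it is
not analytic at $T_c$. This resembles the crossover from tunneling to thermal
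activation in the decay of a metastable state \cite{Affleck}.

\subsection{High temperature}

For $T>T_c$ we have $da/d\beta=[\gamma f(i\beta/2)]^{-1/p}>0$. Expanding about
$\beta=0$ gives
\begin{equation}
a(\beta)=\frac{\beta}{[\gamma f(0)]^{1/p}}
\left[1+\frac{f''(0)}{24\,p\,f(0)}\,\beta^2+O(\beta^4)\right].
\end{equation}
The leading term can be read as the Boltzmann factor $e^{-\beta\omega}$ of a single
quantum of frequency $\omega$, focused on the observer so that
$x=\gamma f(0)\omega^{p}$. The thermal tail is thus a stretched exponential in $x$ at
every temperature. The mass does not enter $a$.

We can now answer question C) of the Introduction. The vacuum moments are no larger
than the thermal moments at any temperature. By the Lemma, the vacuum tail is therefore
at most $\exp[-(a(\infty)-o(1))x^{1/p}]$. For every $T>T_c$ it follows that
\begin{equation}
\frac{{\rm Prob}_T(\rho_f>x)}{{\rm Prob}_{\rm vac}(\rho_f>x)}\geq
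\exp\!\big\{[a(\infty)-a(\beta)-o(1)]\,x^{1/p}\big\}\longrightarrow\infty .
\end{equation}
For the Gaussian $f=e^{-t^2/t_0^2}/(\sqrt\pi t_0)$ one has $T_c=0$ and
\begin{equation}
a(\beta)=\Big(\frac{\sqrt\pi\,t_0}{\gamma}\Big)^{1/p}\,t_0\sqrt{\pi p}\;
{\rm erf}\Big(\frac{\beta}{2t_0\sqrt p}\Big),
\end{equation}
so thermal fluctuations dominate the far tail at every nonzero temperature.

For the Lorentzian $f=\tau/[\pi(t^2+\tau^2)]$,
\begin{equation}
a(\beta)=2\Big(\frac{\pi\tau^N}{\gamma}\Big)^{1/p}
\int_0^{\min(1,\,T_c/T)}du\,(1-u^2)^{1/p}.
\end{equation}
Just above $T_c$ this falls below its low temperature value by an amount proportional
to $(T-T_c)^{N/(N-1)}$. In four dimensions $\gamma=1/(2\pi)$, and for any mass
\begin{equation}
\ln{\rm Prob}\big(16\pi^2\tau^4\rho_f>x\big)\sim
-x^{1/3}\int_0^{\min(1,\,T_c/T)}du\,(1-u^2)^{1/3}.
\label{four}
\end{equation}

\subsection{Low temperature}

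Below $T_c$ the rate is the same at all temperatures, so $T$ can enter only at a
subleading order. For Lorentzian sampling we can find this dependence exactly. A
superscript $0$ denotes the vacuum value.

\medskip\noindent{\bf Theorem 2.} {\it Let $N\geq3$, $m\geq0$, let $f$ be the
Lorentzian, and let $0<T<T_c$. Then}
\begin{equation}
\lim_{n\to\infty}\frac{\kappa_n}{\kappa_n^0}={\cal R}(T)
\equiv\frac{\int dk\,h(k)\,e^{-2\tau k}}{\int dk\,h^0(k)\,e^{-2\tau k}} .
\label{ratio}
\end{equation}

The proof is in Appendix C. The right-hand side is the ratio of the thermal to the
vacuum value of $\langle\dot\phi\,\dot\phi\rangle$ at the Euclidean separation $2\tau$,
which is the distance between the two poles of $f$. It diverges as $T\uparrow T_c$. By
monotonicity, $\kappa_n/\kappa_n^0\to\infty$ for all $T\geq T_c$.

For $m=0$,
\begin{equation}
{\cal R}=\sum_{j=-\infty}^{\infty}\Big|1+j\,\frac{T_c}{T}\Big|^{-N}
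=1+2\zeta(N)\Big(\frac{T}{T_c}\Big)^N+O(T^{N+2}).
\end{equation}
The $T^N$ law found in \cite{ChoHu} for $n=2$ thus persists at infinite order. Near
$T_c$ the sum behaves like $(T_c/T-1)^{-N}$. For $N=4$, with $z=\pi T/T_c$, it is
\begin{equation}
{\cal R}=z^4\left(\csc^4z-\tfrac23\csc^2z\right).
\end{equation}
For $m>0$ we have instead
\begin{equation}
{\cal R}-1\ \propto\ \int_m^\infty dk\,\frac{k^2s(k)\cosh2\tau k}{e^{\beta k}-1}
\ \sim\ c\,T^{(N-1)/2}e^{-m/T}\qquad(T\to0).
\end{equation}
At large order, then, the expectation of Cho and Hu is borne out. A mass changes the
low temperature correction and leaves the high temperature rate untouched.

Theorems 1 and 2 can be tested against the vacuum data of \cite{FFR12}. For $T\leq T_c$
the integral in Eq.~(\ref{four}) is
$a_*=\sqrt\pi\,\Gamma(4/3)/[2\Gamma(11/6)]=0.84131$. The vacuum moments of the average
of $16\pi^2\tau^4:\!\dot\phi^2\!:$ should then grow like $D^n(3n)!\,e^{o(n)}$ with
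$D=2/a_*^3=3.3586$. In \cite{FFR12} it is proved that $3.221667<D<3.616898$, and the
numerical estimate given there is $D\approx3.3586$.

\section{Concluding Remarks}

We have carried the finite temperature stress tensor correlators from second order to
arbitrarily high order, for any mass and any dimension $N\geq3$. At second order the
low and the high temperature expansions are joined smoothly, as Eq.~(\ref{twopoint})
shows. At infinite order they are separated by a critical temperature, fixed by the
complex singularities of the sampling function. Below it, heat does not change the rate
at which large fluctuations are suppressed. Above it, heat lowers that rate.

Eq.~(\ref{main}) fixes the logarithm of the tail. We have not determined the prefactor,
and Theorem 2 is a statement about cumulants only. The lower bound uses the positivity
of the integrands in Eq.~(\ref{kappa}), which can fail for nonminimal coupling or for
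sampling functions that are not positive-definite. Compactly supported sampling
functions and spacetime averages also lie outside our results. It would be worthwhile
to treat a static observer in the Hartle-Hawking state, for whom $T_c$ would compare
the sampling time with the inverse local Hawking temperature.

\appendix

\section{Upper bound}

We have $v(k,k')\leq(1+m^2/k^2)^{1/2}(1+m^2/k'^2)^{1/2}$. Hence $Z(C)$ and $Z'(C)$ are
both at most
\begin{equation}
\bar Z(C)=\int\prod_idk_i\,\bar h(\varepsilon_ik_i)\,g(k_i-k_{i-1}),\qquad
\bar h=(k^2+m^2)\,s\,w .
\end{equation}
The function $\bar h$ is locally bounded. It is asymptotic to $k^p$ as $k\to+\infty$,
and it is $O(|k|^pe^{-\beta|k|})$ as $k\to-\infty$. Fix $\eta>0$ and
$0<\theta_*<\min(\beta/2,\tau)$, and let $I_*=\int_{-\theta_*}^{\theta_*}M^{-1/p}d\theta$.
Since $\max_{k>0}k^pe^{-\delta k}=(p/e\delta)^p$ and $2\theta_*<\beta$, we have for
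$0<\delta\leq2\theta_*$
\begin{equation}
\sup_k\bar h(k)e^{-\delta k}\leq H(\delta)\equiv
\max\Big\{c,\ (1+\eta)\Big(\frac{p}{e\delta}\Big)^p\Big\},\qquad
\int dk\,\bar h(k)e^{-\delta k}\leq\frac{c\,H(\delta)}{\delta}.
\label{H}
\end{equation}

Split the sequence $\varepsilon_1,\dots,\varepsilon_n$ into maximal runs of equal
signs, of lengths $\ell_1,\dots,\ell_r$. It begins with $+$ and ends with $-$. Assign a
Euclidean time $\theta_i$ to each vertex $j_i$ as follows. An ascending run goes from
$-\theta_*$ to $\theta_*$, and a descending run goes back. The vertices of a run of
length $\ell$ divide $[-\theta_*,\theta_*]$ into $\ell$ intervals, on each of which
$\int M^{-1/p}d\theta=I_*/\ell$. Then $\theta_{i+1}-\theta_i=\varepsilon_i\delta_i$
with
\begin{equation}
\delta_i=(I_*/\ell)\,M(\theta_i')^{1/p}
\label{delta}
\end{equation}
for some $\theta_i'$ between $\theta_i$ and $\theta_{i+1}$. In particular
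$\delta_i\geq c/n$.

Summation by parts around the cycle gives
$\sum_i\varepsilon_i\delta_ik_i=-\sum_i\theta_i(k_i-k_{i-1})$. With
$g_i(q)=g(q)e^{-\theta_iq}$ we can therefore write
\begin{equation}
\bar Z(C)=\int\prod_idk_i\,
\big[\bar h(\varepsilon_ik_i)e^{-\delta_i\varepsilon_ik_i}\big]\,g_i(k_i-k_{i-1}).
\end{equation}
Bound the first $n-1$ brackets by their suprema. The integral over $k_1,\dots,k_{n-1}$
is then the convolution $(g_1*\cdots*g_n)(0)$, and the integral over $k_n$ is bounded
by Eq.~(\ref{H}).

To estimate the convolution, choose an integer $d\geq2$ such that $u=d/(d-1)$ obeys
$u\theta_*<\tau$. The $L^1$ norm of $g_i$ is $M(\theta_i)\geq M(0)>0$. Also
$\int g_i^u\leq(\sup g)^{u-1}M(u\theta_*)$. For $n\geq d$, apply Young's inequality
with $d$ factors in $L^u$ and the rest in $L^1$. The convolution is at most
$c\prod_iM(\theta_i)$, and so
\begin{equation}
\bar Z(C)\leq c\,n\prod_{i=1}^nH(\delta_i)M(\theta_i).
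\end{equation}
If $\theta_*<\tau/2$ we may take $d=2$. This shows that $\bar Z(C)$ is finite for every
$n\geq2$, so the cases $n<d$ can be absorbed in $c$.

Consider a run whose length $\ell$ exceeds a constant depending on $\eta$ and
$\theta_*$. All its $\delta_i$ are small, so $H$ is given by the second entry in
Eq.~(\ref{H}), and $M(\theta_i)\leq(1+\eta)M(\theta_i')$. By Eq.~(\ref{delta}),
\begin{equation}
H(\delta_i)M(\theta_i)\leq\Lambda\,(\ell/e)^p,\qquad\Lambda=(1+\eta)^2(p/I_*)^p .
\end{equation}
Each shorter run contributes a bounded factor. Using $(\ell/e)^\ell\leq\ell!$ we obtain
\begin{equation}
\bar Z(C)\leq c\,n\,\Lambda^n\prod_{\alpha=1}^rc\,(\ell_\alpha!)^p .
\end{equation}

A cycle with given run lengths is determined by the sets of starting vertices of the
edges in each run. There are thus at most $1/\Pi_\ell$ such cycles. For any set $S$ of
compositions, Eq.~(\ref{comp}) and $\Pi_\ell^{p-1}\leq\Pi_\ell$ give
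\begin{equation}
\sum_{C:\ \ell(C)\in S}\bar Z(C)\leq\Lambda^n(n!)^p\,e^{o(n)}\,
\max_{\ell\in S}\Pi_\ell^{1/2}.
\label{upper}
\end{equation}
Letting $\eta\to0$ and $\theta_*\to\min(\beta/2,\tau)$, we may take $\Lambda$ as close
to $(p/I)^p$ as we like. Since $\Pi_\ell\leq1$, this is the upper bound used in
Theorem 1.

\section{Lower bound}

Fix $R>0$, and let $g_R$ equal $g$ on $[-R,R]$ and zero elsewhere. Define $M_R$ and
$I_R$ from $g_R$ as before. The function $M_R$ is finite and smooth everywhere. Since
$\beta<\infty$, dominated convergence gives $I_R\to I$ as $R\to\infty$. It is therefore
enough to prove
\begin{equation}
Z(C_*)\geq\Big(\frac{pn}{eI_R}\Big)^{pn}e^{o(n)} .
\label{lower}
\end{equation}

The cycle $C_*$ has one descending edge, whose frequency we call $k_0$. Restrict all
frequencies to $k>\sqrt n$. There $v\geq1$, $h(k)\geq(1-c/n)k^p$ and
$h(-k)\geq(1-c/n)k^pe^{-\beta k}$. Let $\nu=\lfloor n/2\rfloor$, and define the
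half-loop
\begin{equation}
F(k_0,k_\nu)=e^{-\beta k_0/2}\int\prod_{i=1}^{\nu-1}k_i^p\,dk_i
\prod_{i=1}^{\nu}g_R(k_i-k_{i-1})
\end{equation}
with the same restriction. We drop the factors $k^p\geq1$ on the two or three remaining
edges. For even $n$ this gives $Z(C_*)\geq c\int dk_0\,dk\,F(k_0,k)^2$. For odd $n$ it
gives $Z(C_*)\geq c\int dk_0\,dk\,dk'\,F(k_0,k)\,g_R(k-k')\,F(k_0,k')$.

For fixed $k_0$, $F$ vanishes unless $|k-k_0|\leq\nu R$. As $g$ is continuous and
$g(0)=1/2\pi$, this range splits into $O(n)$ intervals of fixed length within each of
which $g_R(k-k')\geq1/4\pi$. For either parity the Cauchy-Schwarz inequality now yields
\begin{equation}
Z(C_*)\geq\frac cn\int dk_0\,\Phi(k_0)^2,\qquad\Phi(k_0)=\int dk\,F(k_0,k).
\label{CS}
\end{equation}

We estimate $\Phi$ by Cram\'er's method of exponential tilting. For $0\leq\sigma\leq1$
define $\theta(\sigma)$ and $y(\sigma)$ by
\begin{equation}
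\int_{\theta(\sigma)}^{\beta/2}d\theta\,M_R(\theta)^{-1/p}=\frac{\sigma I_R}{2},\qquad
y(\sigma)=\frac{2p}{I_R}\,M_R(\theta(\sigma))^{-1/p}.
\end{equation}
Then $\theta(0)=\beta/2$, $\theta(1)=0$, and $y$ is smooth and bounded away from zero.
Differentiation gives
\begin{equation}
-\frac{d\theta}{d\sigma}\,y=p,\qquad\frac{dy}{d\sigma}=\frac{M_R'(\theta)}{M_R(\theta)} .
\label{path}
\end{equation}

Put $\theta_i=\theta(i/\nu)$. Regard the increments $q_i=k_i-k_{i-1}$ as independent
random variables with densities $g_R(q)e^{\theta_iq}/M_R(\theta_i)$. Then
\begin{equation}
\Phi(k_0)={\rm E}\bigg[e^{-\beta k_0/2}\prod_{i=1}^{\nu-1}k_i^p
\prod_{i=1}^{\nu}M_R(\theta_i)e^{-\theta_iq_i}\ ;\ \mbox{all }k_i>\sqrt n\bigg].
\label{tilt}
\end{equation}
Take $|k_0-\nu y(0)|\leq1$. The $q_i$ are bounded by $R$, and by Eq.~(\ref{path}) their
means are $y'(i/\nu)$. Kolmogorov's maximal inequality shows that, with probability
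tending to one, $|k_i-\nu y(i/\nu)|\leq\nu^{2/3}$ for all $i$. On this event the
restriction $k_i>\sqrt n$ holds for large $n$, and uniformly in $i$
\begin{equation}
k_i^pM_R(\theta_i)=(2p\nu/I_R)^p\,(1+o(1)).
\end{equation}
On the same event, by $\theta_\nu=0$ and Eq.~(\ref{path}),
\begin{equation}
-\sum_{i=1}^\nu\theta_iq_i=\theta_1k_0-\sum_{i=1}^{\nu-1}(\theta_i-\theta_{i+1})k_i
=\frac{\beta k_0}{2}-p\nu+o(\nu).
\end{equation}
The first term cancels the Boltzmann factor in Eq.~(\ref{tilt}). Hence
$\Phi(k_0)\geq(2p\nu/eI_R)^{p\nu}e^{o(n)}$, uniformly for these $k_0$. Inserting this
in Eq.~(\ref{CS}) proves Eq.~(\ref{lower}).

\section{The low temperature amplitude}

Choose units with $\tau=1$, so that $2<\beta<\infty$ and $g(k)=e^{-|k|}/2\pi$. Write
$z(C)=(2\pi)^nZ(C)$. For $|k|,|k'|>m$ let $K(k,k')=v(k,k')e^{-|k-k'|}$. This kernel is
positive-definite, being the sum of $e^{-|k-k'|}$ and $(m/k)e^{-|k-k'|}(m/k')$. It also
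satisfies
\begin{equation}
0\leq K(k,k')\leq2e^{\theta(k-k')}\qquad(|\theta|\leq1).
\label{K}
\end{equation}
Define the weight of a run of length $\ell$ by
\begin{equation}
r_\ell=\int e^{-k_1-k_\ell}\prod_{i=1}^{\ell}h(k_i)\,dk_i\prod_{i=2}^{\ell}K(k_i,k_{i-1}).
\end{equation}
Using Eq.~(\ref{K}) with $\theta=-1+2(i-1)/\ell$ in the factor $K(k_i,k_{i-1})$ gives
$r_\ell\leq(2\int h\,e^{-2k/\ell}dk)^\ell$. This is finite because $\beta>2$. Note that
${\cal R}=r_1/r_1^0$.

{\it 1. Growth of $r_\ell$.} Substitute $k_i\to\varepsilon_ik_i$ in $z(C)$. At each
turning point of the cycle use $K(k,-k')\leq2e^{-k-k'}$. This gives
\begin{equation}
z(C)\leq\prod_{\alpha=1}^r2r_{\ell_\alpha}.
\label{runs}
\end{equation}
In particular $z(C_*)\leq4r_1r_{n-1}$, so Appendix B implies
$r_\ell\geq(c\ell^p)^\ell$.

Next let $u_1=he^{-k}$ and $u_{i+1}=h\,Ku_i$. Then $r_{i+j}=\int u_i\,Ku_j$ and
$r_{i+j-1}=\int u_iu_j/h$. The Cauchy-Schwarz inequality for these two positive forms
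gives $r_\ell^2\leq r_{\ell-1}r_{\ell+1}$. The ratios $r_\ell/r_{\ell-1}$ therefore
increase with $\ell$, and
\begin{equation}
r_\ell/r_{\ell-1}\geq(r_\ell/r_1)^{1/(\ell-1)}\geq c\,\ell^p .
\label{ratios}
\end{equation}

{\it 2. A long run does not feel the temperature.} Replace one factor $h(k_i)$ in
$r_\ell$ by a function $h'(k_i)\geq0$, and use Eq.~(\ref{K}) with $\theta=\pm1$ on the
adjacent kernels. The result is at most
\begin{equation}
2r_{\ell-1}\int h'dk\quad(i=1,\ell),\qquad\quad
4r_{i-1}r_{\ell-i}\int h'e^{2k}dk\quad(1<i<\ell).
\label{insert}
\end{equation}
By log-convexity, $r_{i-1}r_{\ell-i}\leq r_1r_{\ell-2}\leq c\,r_{\ell-1}$. Take
$h'=h-h^0=k^2s(k)/(e^{\beta|k|}-1)$, for which both integrals converge since $\beta>2$.
Summing over $i$ and using Eq.~(\ref{ratios}), we get
\begin{equation}
0\leq r_\ell-r_\ell^0\leq c\,\ell\,r_{\ell-1}=O(\ell^{1-p})\,r_\ell .
\label{same}
\end{equation}
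Now take $h'$ to be $h$ restricted to $k\leq L$, for a fixed $L>m$. Eqs.~(\ref{insert})
and (\ref{ratios}) show that the region where $k_1\leq L$ or $k_\ell\leq L$ contributes
only $o(r_\ell)$ to $r_\ell$.

{\it 3. The dominant cycle.} In $z(C_*)$ the descending edge has the weight $h(-k_0)$.
It is joined to the long run by $K(k_0,k_1)K(k_0,k_{n-1})$. By Eq.~(\ref{K}) and
step 2, the region where $k_1\leq L$ or $k_{n-1}\leq L$ contributes $o(r_{n-1})$. For
$k>L$ we have $K(k_0,k)\leq(1+m/L)e^{k_0-k}$. If also $k_0<L$, then
$K(k_0,k)\geq(1-m/L)e^{k_0-k}$. Letting first $n\to\infty$ and then $L\to\infty$ gives
\begin{equation}
\frac{z(C_*)}{r_{n-1}}\to\int dk_0\,h(-k_0)e^{2k_0}=r_1,\qquad
\frac{z^0(C_*)}{r_{n-1}}\to r_1^0 .
\label{dominant}
\end{equation}
The second limit follows by the same argument, using $h^0\leq h$ and Eq.~(\ref{same}).
The first limit and Appendix A also imply $r_\ell\leq c^\ell(\ell!)^p$.

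{\it 4. The other cycles.} Only $C_*$ and its reverse have a run of length $n-1$, and
their weights are equal. Consider the cycles whose longest run has length $n-j$, with
$2\leq j\leq n/2$. Let the other runs, in cyclic order after it, have lengths
$\ell_1,\ell_2,\dots$, which sum to $j$. Such a cycle is determined by the direction of
the long run and by the distribution of the $j-1$ vertices off that run among the
other runs. There are therefore at most
$2n^{j-1}/[(\ell_1-1)!\,\ell_2!\cdots]\leq2j\,n^{j-1}/\prod_\alpha\ell_\alpha!$ of them.

Eq.~(\ref{ratios}) gives $r_{n-j}\leq r_{n-1}(cn^p)^{1-j}$. Combine this with
Eq.~(\ref{runs}) and $r_\ell\leq c^\ell(\ell!)^p$, and sum over the $2^{j-1}$
compositions of $j$. The total weight of these cycles is at most
\begin{equation}
c_1^{\,j}\Big(\frac{j!}{n^{j-1}}\Big)^{p-1}r_{n-1}\leq
c_1^{\,j}\Big(\frac jn\Big)^{j-1}r_{n-1},
\end{equation}
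with $c_1$ independent of $j$ and $n$. Fix $0<\epsilon\leq\min(1/3,1/(2c_1))$. The sum
over $2\leq j\leq\epsilon n$ is then $O(r_{n-1}/n)$.

In each remaining cycle every run is shorter than $(1-\epsilon)n$. The runs can then be
sorted into two groups, each of total length at least $\epsilon n$. So $1/\Pi_\ell$ is
at least a binomial coefficient $\binom nb$ with $\epsilon n\leq b\leq(1-\epsilon)n$,
and $\Pi_\ell\leq2^{-\epsilon n}$. Apply Eq.~(\ref{upper}) with $\Lambda$ close enough
to $(p/I)^p$, and compare with Appendix B. These cycles together contribute
$o(Z(C_*))$. The same comparison disposes of all the terms $p^{1-n}Z'(C)$.

Each discarded vacuum term is bounded by its thermal counterpart. Eqs.~(\ref{kappa})
and (\ref{dominant}) therefore give
\begin{equation}
\kappa_n\sim\Big(\frac{\gamma}{2\pi}\Big)^nr_1\,r_{n-1},\qquad
\kappa_n^0\sim\Big(\frac{\gamma}{2\pi}\Big)^nr_1^0\,r_{n-1},
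\end{equation}
which proves Theorem 2.

\begin{thebibliography}{99}

\bibitem{ChoHu} H. T. Cho and B. L. Hu, {\it Stress-energy tensor correlators in N-dim
hot flat spaces via the generalized zeta-function method}, arXiv:1202.0732.

\bibitem{HuVer} B. L. Hu and E. Verdaguer, {\it Stochastic gravity: theory and
applications}, arXiv:gr-qc/0307032.

\bibitem{PH03} N. G. Phillips and B. L. Hu, Phys. Rev. D {\bf 67}, 104002 (2003),
arXiv:gr-qc/0209056.

\bibitem{EBRAH} A. Eftekharzadeh, J. D. Bates, A. Roura, P. R. Anderson and B. L. Hu,
Phys. Rev. D {\bf 85}, 044037 (2012), arXiv:1011.4903.

\bibitem{FFR10} C. J. Fewster, L. H. Ford and T. A. Roman, Phys. Rev. D {\bf 81},
121901 (2010), arXiv:1004.0179.

\bibitem{FH19} C. J. Fewster and S. Hollands, {\it Probability distributions for the
stress tensor in conformal field theories}, arXiv:1805.04281.

\bibitem{FFR12} C. J. Fewster, L. H. Ford and T. A. Roman, Phys. Rev. D {\bf 85},
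125038 (2012), arXiv:1204.3570.

\bibitem{FF15} C. J. Fewster and L. H. Ford, {\it Probability distributions for quantum
stress tensors measured in a finite time interval}, arXiv:1508.02359.

\bibitem{FF20} C. J. Fewster and L. H. Ford, {\it Probability distributions for space
and time averaged quantum stress tensors}, arXiv:1909.07295.

\bibitem{SFF18} E. D. Schiappacasse, C. J. Fewster and L. H. Ford, {\it Vacuum quantum
stress tensor fluctuations: a diagonalization approach}, arXiv:1711.09477.

\bibitem{FFR14} C. J. Fewster, L. H. Ford and T. A. Roman, {\it Probability
distributions for quantum stress tensors in two and four dimensions}, arXiv:1409.7516.

\bibitem{FS14} C. J. Fewster and D. Siemssen, {\it Enumerating permutations by their
run structure}, Electron. J. Combin. {\bf 21}(4), P4.18 (2014).

\bibitem{Kasahara} Y. Kasahara, {\it Tauberian theorems of exponential type}, J. Math.
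Kyoto Univ. {\bf 18}, 209 (1978).

\bibitem{Affleck} I. Affleck, Phys. Rev. Lett. {\bf 46}, 388 (1981).

\end{thebibliography}

\end{document}
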